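# Two-Way Probabilistic Automata: Restarts and Bounded Languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-way probabilistic finite automata (2PFA) can recognize nonregular languages with bounded error. We prove that every 2PFA has the same acceptance probabilities as a one-way automaton with restart, which answers a question of Yakaryılmaz and Say. We then show that the bounded languages recognized by 2PFA with bounded error are exactly the bounded semilinear languages, and that the semilinear set can be computed.

## 1 Introduction

**Motivation.** Rabin [20] proved that one-way probabilistic automata with an isolated cutpoint recognize only regular languages. Freivalds [11] found that a two-way head changes this: a 2PFA recognizes $\{a^nb^n : n\ge 0\}$ with arbitrarily small error. His machine sets up two exponentially unlikely events and waits to see which happens first. Exponential expected time is needed for this language [14], so lower bounds for fast machines do not determine what a 2PFA can recognize. We study the model with no time bound.

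**Context.** Freivalds' method needs only a one-way pass that may be abandoned and started afresh. Yakaryılmaz and Say introduced such *automata with restart* [22] and proved them equivalent to real-time automata with postselection [23]. They left open whether these machines are as powerful as general two-way automata [23, §3.2]. Dimitrijevs and Yakaryılmaz [7] gave evidence for a positive answer in the probabilistic case by transferring particular 2PFA algorithms. Anselmo and Bertoni [1] had expressed the acceptance probability of a 2PFA as a quotient of two rational series. A restarting automaton requires such series with nonnegative weights.

**Bounded languages.** A language is bounded if it is contained in $w_1^*\cdots w_d^*$ for some words $w_i$. Ravikumar [21] showed that 2PFA recognize all bounded semilinear languages with bounded error. In the converse direction, the best result we know is the theorem of Kaņeps [17] that their one-letter languages are regular. On the algorithmic side, emptiness of probabilistic automata is undecidable on bounded inputs [2]. Bell and Semukhin [3] decide, for one-way automata on letter-bounded inputs, whether a cutpoint is isolated, and decide emptiness when it is.

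**Our contribution.** We convert every 2PFA into a restarting automaton with exactly the same acceptance probabilities (Theorem 4). Our main result is the converse of Ravikumar's theorem: every bounded language recognized by a 2PFA with an isolated cutpoint is bounded semilinear, and hence has a one-way deterministic Parikh automaton (Theorem 6). This holds for arbitrary real transition probabilities and without any halting assumption. For algebraic probabilities the construction is effective, so that emptiness, inclusion and equivalence become decidable on bounded inputs. As an application, the finitely generated groups whose word problem is recognized by a bounded-error 2PFA are exactly the virtually abelian ones (Theorem 12).

## 2 Preliminaries

Let $\mathbb N=\{0,1,\dots\}$. For $x,y\in\mathbb R^d$, put $|x|=\sum_i|x_i|$ and $\langle x,y\rangle=\sum_i x_iy_i$. The *cone* generated by finitely many vectors is the set of their nonnegative real combinations.

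A subset of $\mathbb N^d$ is *semilinear* if it is a finite union of sets $b+\mathbb Np_1+\dots+\mathbb Np_m$ with $b,p_i\in\mathbb N^d$. Equivalently, it is defined by a Boolean combination of linear inequalities and congruences with integer coefficients. Semilinear sets are effectively closed under Boolean operations and projections [13].

Given words $w_1,\dots,w_d$ and $x\in\mathbb N^d$, we abbreviate $w_1^{x_1}\cdots w_d^{x_d}$ as $\mathbf w^x$. The *iteration set* of a language $L$ for these words is $\{x:\mathbf w^x\in L\}$. We write $\mathrm{BOUNDED}$ for the class of bounded languages. The class $\mathrm{BSL}$ consists of the languages $L$ that are contained in some $w_1^*\cdots w_d^*$ for which their iteration set is semilinear.

A *deterministic Parikh automaton* [18], in the presentation used in [5], is a deterministic finite automaton with $m$ transitions, together with a semilinear set $C\subseteq\mathbb N^m$. It accepts a word if the run is accepting and the vector counting the uses of each transition lies in $C$. These automata define the class $\mathcal L_{\mathrm{DetPA}}$.

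**Theorem 1** (Cadilhac, Finkel and McKenzie [5]). $\mathcal L_{\mathrm{DetPA}}\cap\mathrm{BOUNDED}=\mathrm{BSL}$.

We also use Büchi's theorem [4]: a set of words defined in monadic second-order logic is effectively regular.

## 3 Two-way automata and restarting automata

An input $w\in\Sigma^*$ is written on the tape as ${\vdash}\,w\,{\dashv}$.

**Definition 2** (2PFA). A *2PFA* $M$ has a finite state set $Q$ and an initial state $q_0$. For each state $q$ and tape symbol $\sigma$, it has a probability distribution $\delta(q,\sigma)$ on the set of *instructions*
$$I=(Q\times\{-1,0,1\})\cup\{\mathsf{acc},\mathsf{rej}\}.$$
An instruction either gives a new state and a head move, or halts the machine. Moves off the tape have probability zero. We write $P_M(w)$ for the probability that $M$, started in $q_0$ on $\vdash$, eventually executes $\mathsf{acc}$.

The automaton *recognizes $L$ with an isolated cutpoint* if there are $\lambda$ and $\eta>0$ such that $P_M\ge\lambda+\eta$ on $L$ and $P_M\le\lambda-\eta$ outside $L$. The class of such languages is $\mathcal L_{\mathrm{2PFA}}$. Recognition with bounded error is a special case.

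**Definition 3** (Restarting automaton [22]). A *restarting automaton* is a one-way probabilistic automaton which, on reading $\dashv$, accepts, rejects, or begins a new round from its initial configuration. It is given by a stochastic row vector $\alpha$ (the distribution after $\vdash$), stochastic matrices $A_\sigma$ for $\sigma\in\Sigma$, and nonnegative column vectors $\beta_{\mathsf{acc}},\beta_{\mathsf{rej}}$ whose sum has entries at most $1$. If $A_w$ is the product of the matrices along $w$, one round accepts and rejects with respective probabilities
$$f(w)=\alpha A_w\beta_{\mathsf{acc}},\qquad g(w)=\alpha A_w\beta_{\mathsf{rej}}.$$
We require $f(w)+g(w)>0$ for all $w$. The automaton thus halts almost surely, and accepts with probability $f(w)/(f(w)+g(w))$.

The languages recognized by restarting automata with bounded error form the class $\mathrm{PostS}$ of [23]. A 2PFA simulates a restart by walking back to $\vdash$. The converse simulation is also possible.

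**Theorem 4.** *For every 2PFA $M$ there is a restarting automaton that accepts each word $w$ with probability $P_M(w)$. If the transition probabilities of $M$ are rational (resp. algebraic), so are those of the new automaton, and it can be computed from $M$.*

*Proof.* In each round, the new automaton draws one instruction for every configuration of $M$. It restarts if these instructions form a cycle, and otherwise reports where they lead from the initial configuration. Conditioning on the absence of cycles gives the correct probability by the forest formula for Markov chains [10, Ch. 6, §3], whose proof we include.

Fix $w$ of length $n$. The computation of $M$ is a Markov chain on
$$V=(Q\times\{0,\dots,n+1\})\cup\{\mathsf{acc},\mathsf{rej}\},$$
with transition probabilities $p(c,y)$. A configuration is *live* if $\mathsf{acc}$ can be reached from it with positive probability, and *dead* otherwise. Let $Z$ be the set of live configurations. The elements of $V\setminus Z$, namely $\mathsf{acc}$, $\mathsf{rej}$ and the dead configurations, are the *roots*.

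A *forest* is a map $F\colon Z\to V$ such that iterating $F$ from any vertex leads to a root. Its weight is $\mathrm{wt}(F)=\prod_{c\in Z}p(c,F(c))$. Let $\chi_F(y)$ be $1$ if the root reached from $y$ is $\mathsf{acc}$, and $0$ otherwise. Put
$$H=\sum_F\mathrm{wt}(F),\qquad H_y=\sum_F\mathrm{wt}(F)\chi_F(y).$$
Sending each live configuration one step along a shortest path of positive probability to $\mathsf{acc}$ gives a forest of positive weight. Hence $H>0$.

*Claim.* The probability of reaching $\mathsf{acc}$ from $y$ is $H_y/H$.

This is clear for roots. For $c\in Z$, consider
$$\sum_y p(c,y)(H_y-H_c)=\sum_{(F,y)}\mathrm{wt}(F)\,p(c,y)\,\bigl(\chi_F(y)-\chi_F(c)\bigr).\tag{1}$$
A summand vanishes if the $F$-path from $y$ visits $c$, which includes the case $y=c$. For any other pair $(F,y)$, let $z=F(c)$, and let $F'$ agree with $F$ except that $F'(c)=y$. The $F$-paths from $y$ and from $z$ avoid $c$, so they are also $F'$-paths. It follows that $F'$ is a forest and that $(F,y)\mapsto(F',z)$ is an involution on these remaining pairs. Moreover,
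$$\mathrm{wt}(F')\,p(c,z)=\mathrm{wt}(F)\,p(c,y),\qquad \chi_{F'}(z)=\chi_F(c),\qquad \chi_{F'}(c)=\chi_F(y).$$
The involution therefore negates summands, and (1) is zero.

Let $D(y)$ be the difference between $H_y/H$ and the probability in the claim. Then $D$ vanishes on the roots, and $D(c)=\sum_yp(c,y)D(y)$ on $Z$. If $D$ attains its maximum at a live configuration, it does so at every successor of positive probability, and hence at $\mathsf{acc}$. So the maximum is $0$. The same argument applies to the minimum, which proves the claim.

An *annotation* of $w$ assigns to every configuration either an instruction or the symbol $*$. We regard it as a second track of the tape, over the finite alphabet $(I\cup\{*\})^Q$. It is *valid* if:

1. exactly the dead configurations receive $*$;
2. each live configuration receives an instruction of positive probability;
3. the resulting map $Z\to V$ is a forest $F$.

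It is *winning* if it is valid and $\chi_F(q_0,0)=1$. Valid annotations correspond bijectively to forests of positive weight.

A set of configurations is described by $|Q|$ sets of tape positions. Reachability, in the chain or along $F$, is thus expressible in monadic second-order logic. By Büchi's theorem, one deterministic finite automaton reading both tracks can tell whether an annotation is valid and whether it is winning.

The restarting automaton runs this finite automaton and generates the second track at random. On a cell holding $\sigma$, independently for each $q$, it draws $*$ with probability $1/2$ and each instruction $\iota$ with probability $\delta(q,\sigma)(\iota)/2$. It accepts if the annotation is winning, rejects if it is valid but not winning, and restarts otherwise. The annotation corresponding to $F$ is drawn with probability $2^{-|Q|(n+2)}\mathrm{wt}(F)$. Consequently
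$$f(w)=2^{-|Q|(n+2)}H_{(q_0,0)},\qquad f(w)+g(w)=2^{-|Q|(n+2)}H>0,$$
and the claim concludes the proof. ∎

The next statement follows by combining Theorem 4 with known constructions [11, 21, 23], which we recall.

**Proposition 5.** *$\mathcal L_{\mathrm{2PFA}}=\mathrm{PostS}$. This class is closed under Boolean operations and contains $\mathcal L_{\mathrm{DetPA}}$.*

*Proof.* Let $L\in\mathcal L_{\mathrm{2PFA}}$ be different from $\emptyset$ and $\Sigma^*$. By Theorem 4, it is recognized by a restarting automaton with an isolated cutpoint $\lambda\in(0,1)$. Multiply $\beta_{\mathsf{acc}}$ by $1-\lambda$ and $\beta_{\mathsf{rej}}$ by $\lambda$. Then run $m$ independent copies in each round, and halt only if all accept or all reject. The odds of acceptance become $\bigl((1-\lambda)f/(\lambda g)\bigr)^m$. As $m$ grows, they tend to infinity uniformly on $L$ and to zero uniformly outside $L$. This proves the equality, with arbitrarily small error.

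For complement, exchange acceptance and rejection. For intersection, run two automata of small error together, restart unless both halt, and accept if both accept. This multiplies their acceptance probabilities.

Congruences can be checked by finite automata. For the last assertion, it therefore suffices to test $z^+(w)\ge z^-(w)$, where $z^+$ and $z^-$ are affine functions, with coefficients in $\mathbb N$, of the transition counts of a deterministic automaton. A round begins with a fair coin toss. On heads it accepts with probability $4^{-z^-(w)}$, and on tails it rejects with probability $4^{-z^+(w)}/2$. Both events are produced by tossing coins along the run. The odds are $2\cdot4^{z^+(w)-z^-(w)}$, which is at least $2$ if the inequality holds and at most $1/2$ otherwise. ∎

## 4 Bounded 2PFA languages are semilinear

We now prove the main result. The cutpoint need only be isolated on the bounded language under consideration.

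**Theorem 6.** *Let $M$ be a 2PFA and $w_1,\dots,w_d$ words. Suppose that $|P_M(\mathbf w^x)-\lambda|\ge\eta>0$ for all $x\in\mathbb N^d$. Then*
$$\{x\in\mathbb N^d:P_M(\mathbf w^x)>\lambda\}$$
*is semilinear. If the transition probabilities are algebraic and $\lambda,\eta$ are rational, this set can be computed from $M$, the words, $\lambda$ and $\eta$. In particular,*
$$\mathcal L_{\mathrm{2PFA}}\cap\mathrm{BOUNDED}=\mathrm{BSL}=\mathcal L_{\mathrm{DetPA}}\cap\mathrm{BOUNDED}.$$

*Proof.* The proof rests on a class of functions that we call steady quotients, defined below. Lemma 8 covers $\mathbb N^d$ by the images of finitely many affine maps $\varphi$, with coefficients in $\mathbb N$, such that each $y\mapsto P_M(\mathbf w^{\varphi(y)})$ is a steady quotient. Lemma 10 shows that a steady quotient which stays away from $\lambda$ exceeds $\lambda$ on a semilinear set. The set in the statement is the union of the images of these sets, and both lemmas are effective.

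This gives $\mathcal L_{\mathrm{2PFA}}\cap\mathrm{BOUNDED}\subseteq\mathrm{BSL}$. The remaining inclusions follow from Theorem 1 and Proposition 5. ∎

**Definition 7** (Steady quotient). A sequence $u\colon\mathbb N\to\mathbb R_{>0}$ is *steady* if $u(n+1)/u(n)$ converges to some $\rho(u)\in(0,\infty)$. A *term* in $d$ variables is a finite product
$$T(x)=\prod_s u_s\bigl(b_s+\langle a_s,x\rangle\bigr),$$
where each $u_s$ is steady, $b_s\in\mathbb N$ and $a_s\in\mathbb N^d$. A *steady quotient* is a function
$$R(x)=\frac{\sum_{j\in J^+}T_j(x)}{\sum_{j\in J}T_j(x)},$$
where $(T_j)_{j\in J}$ is a nonempty finite family of terms and $J^+\subseteq J$.

These objects are *effectively given* if, for each sequence $u$ involved, we have algorithms that approximate $u(n)$ and $\rho(u)$ to any precision and compute a modulus of convergence for $u(n+1)/u(n)$.

Positive constant sequences are steady. Steady quotients are closed under substitution of affine maps with coefficients in $\mathbb N$.

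The *rate* of the term $T$ above is the linear form $\ell_T(x)=\sum_s\langle a_s,x\rangle\log\rho(u_s)$. For a steady $u$ and any $\kappa>0$, summing the logarithms of consecutive ratios gives a constant $C$ such that $|\log u(n)-n\log\rho(u)|\le\kappa n+C$ for all $n$. Hence
$$\log T(x)=\ell_T(x)+o(|x|)\qquad(x\in\mathbb N^d,\ |x|\to\infty),\tag{2}$$
with a computable modulus if $T$ is effectively given.

The first step is a standard Perron–Frobenius analysis; see [3, 6] for related analyses of one-way automata on bounded languages.

**Lemma 8.** *For every 2PFA $M$ and words $w_1,\dots,w_d$, there are finitely many affine maps $\varphi\colon\mathbb N^d\to\mathbb N^d$ with coefficients in $\mathbb N$, whose images cover $\mathbb N^d$, such that each $y\mapsto P_M(\mathbf w^{\varphi(y)})$ is a steady quotient. For algebraic transition probabilities, the maps and the quotients can be given effectively.*

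*Proof.* Take the restarting automaton of Theorem 4. The support of a nonnegative matrix is the relation formed by its positive entries. Relations on a finite set form a finite monoid, so there is $p\ge1$ such that every $B_i=A_{w_i}^p$ has idempotent support.

*Claim.* For $B=B_i$, each entry $u(n)=(B^{n+1})_{rs}$ is identically zero or steady.

All positive powers of $B$ have the same support, so we may assume that $u$ is always positive. Restrict $B$ to the indices lying on paths from $r$ to $s$, which leaves $u$ unchanged. The support is transitive. Thus, in the block triangular form given by the strongly connected components, each diagonal block is either a positive matrix or a $1\times1$ zero matrix. Some block is positive, since there are arbitrarily long paths from $r$ to $s$.

Let $\rho>0$ be the largest spectral radius of a diagonal block. By Perron's theorem, every eigenvalue other than $\rho$ has modulus less than $\rho$. Therefore
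$$u(n)=\pi(n)\rho^n+O(\gamma^n)$$
for a real polynomial $\pi$ and some $0<\gamma<\rho$. Let $j$ be an index in a block of spectral radius $\rho$. Again by Perron's theorem, $(B^n)_{jj}/\rho^n$ has a positive limit. As $j$ lies on a path from $r$ to $s$, we get $\liminf u(n)/\rho^n>0$, so $\pi\ne0$. Hence $u(n+1)/u(n)\to\rho$, proving the claim. For algebraic entries, the Jordan form is computable and supplies $\rho$, $\pi$ and an explicit bound on the error, and so a modulus of convergence.

Define the maps $\varphi$ by choosing, for each $i$, a residue $0\le r_i<p$ and one of the substitutions
$$x_i=r_i\qquad\text{or}\qquad x_i=r_i+p(y_i+1).$$
Their images cover $\mathbb N^d$. Under such a substitution, $A_{w_i}^{x_i}$ becomes $A_{w_i}^{r_i}$ or $A_{w_i}^{r_i}B_i^{y_i+1}$. Expand the matrix products defining $f(\mathbf w^x)$ and $g(\mathbf w^x)$ into sums of products of entries, and discard the summands that are identically zero. By the claim, the remaining summands are terms. At least one remains because $f+g>0$. Thus $f/(f+g)$ is a steady quotient. ∎

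Rates generally have irrational coefficients, and the error in (2) is unbounded. Comparing rates therefore does not directly define a semilinear set. Instead, near each direction we find an integer translation that multiplies all the dominant terms by almost the same factor. The next lemma provides these translations.

Fix $d\ge1$, a finite list $\Lambda$ of real linear forms on $\mathbb R^d$, and $\varepsilon>0$. A *frame* is a tuple $(p_1,\dots,p_d)$ of nonzero vectors of $\mathbb N^d$, with repetitions allowed, together with a label for each $\ell\in\Lambda$. The label must be one of the following:

- $+$, allowed if $\ell(p_i)>0$ for all $i$;
- $-$, allowed if $\ell(p_i)<0$ for all $i$;
- $0$, allowed if $|\ell(p_1)|<\varepsilon$.

**Lemma 9.** *The cones of finitely many frames cover $\mathbb R_{\ge0}^d$. Such frames can be computed if $\varepsilon$ is rational and the coefficients of the forms can be approximated to any precision.*

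*Proof.* We may assume that $\Lambda$ contains the sum of the coordinates. Fix $\theta\in\mathbb R^d_{\ge0}$ with $|\theta|=1$, and let
$$O=\{x\in\mathbb R^d_{\ge0}:\ell(x)\ell(\theta)>0\text{ for all }\ell\in\Lambda\text{ with }\ell(\theta)\ne0\}.$$
This set is open in the orthant, contains $\theta$, excludes $0$, and is invariant under positive scaling.

By Dirichlet's simultaneous approximation theorem, for each $n\ge1$ there is an integer $m_n\ge1$ such that $m_n\theta$ is within $1/n^2$ of $\mathbb Z^d$. Putting $t_n=nm_n$, we obtain $t_n\to\infty$ and vectors $v_n\in\mathbb Z^d$ with $v_n-t_n\theta\to0$. For large $n$, the vector $v=v_n$ lies in $\mathbb N^d\cap O$ and satisfies $|\ell(v)|<\varepsilon$ for every $\ell\in\Lambda$ with $\ell(\theta)=0$.

Choose a closed box with rational vertices, contained in $O$, that is a neighborhood of $\theta$ in the orthant. Scale its vertices to integer vectors, and let $K$ be the cone generated by these vectors and $v$. All the generators lie in $O$. So every $d$-tuple of generators that starts with $v$ becomes a frame when each $\ell$ is labeled by the sign of $\ell(\theta)$.

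The cones of these frames cover $K$. Indeed, let $z\in K$. Since $K$ is closed and contained in the orthant, there is a largest $t\ge0$ with $z-tv\in K$. By Carathéodory's theorem, $z-tv$ is a combination of linearly independent generators with positive coefficients. There are at most $d-1$ of them, for otherwise $z-tv$ would be interior to $K$ and $t$ could be increased. These generators and $v$, padded with further copies of $v$, give a frame whose cone contains $z$.

By compactness, finitely many of the boxes cover $\{\theta\ge0:|\theta|=1\}$. The corresponding cones $K$ cover the orthant.

Finally, being a frame is a conjunction of strict inequalities, so all frames can be enumerated using numerical approximations. Whether finitely many rational cones cover the orthant is a sentence of linear real arithmetic, and is thus decidable. We enumerate frames until their cones cover the orthant. ∎

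The following lemma completes the proof of Theorem 6. Its passage from local periods and lower-dimensional sections to semilinearity is in the spirit of Muchnik's criterion [19].

**Lemma 10.** *Let $R$ be a steady quotient in $d$ variables with $|R(x)-\lambda|\ge\eta>0$ for all $x\in\mathbb N^d$. Then $X=\{x:R(x)>\lambda\}$ is semilinear. It can be computed if $R$ is effectively given and $\lambda,\eta$ are rational.*

*Proof.* We use induction on $d$. For $d=0$, the quotient is a constant, and an approximation within $\eta/2$ decides whether it exceeds $\lambda$.

Let $d\ge1$. Write $R$ as in Definition 7, order $J$, and let $\ell_j$ be the rate of $T_j$. Choose a rational $\varepsilon\in(0,1)$ with $e^{2\varepsilon}-1\le\eta$. Let $\Lambda$ list the forms $\ell_k-\ell_j$ for $j<k$, and the forms $\langle a_s,\cdot\rangle$ of all factors of all terms. By Lemma 9, it suffices to show that $X\cap\Gamma$ is semilinear, where $\Gamma$ is the cone of one frame $(p_1,\dots,p_d)$. Put $v=p_1$.

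*Claim.* There is an integer $N$ such that, for all $x\in\Gamma\cap\mathbb N^d$ with $|x|\ge N$, we have $x\in X$ iff $x+v\in X$.

All limits below are taken as $|x|\to\infty$ in $\Gamma\cap\mathbb N^d$. If a linear form $\ell$ is positive on every $p_i$, then
$$\ell(x)\ge c|x|\ \text{ on }\Gamma,\qquad\text{where } c=\min_i\ell(p_i)/|p_i|>0.\tag{3}$$

We first discard negligible terms. For $j<k$, say that $k$ *beats* $j$ if $\ell_k-\ell_j$ has label $+$, and that $j$ beats $k$ if it has label $-$. Let $J_0$ be the set of unbeaten indices. It is nonempty, as it contains any index maximizing $\ell_j(v)$. If $k$ beats $j$, then $T_j(x)/T_k(x)\to0$ by (2) and (3). Let $R_0$ be the quotient obtained by restricting both sums in $R$ to $J_0$. Then
$$|R(x)-R_0(x)|\le\frac{\sum_{j\notin J_0}T_j(x)}{\sum_{j\in J}T_j(x)}\longrightarrow0.\tag{4}$$
For two unbeaten indices, the difference of the rates has label $0$, so
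$$|\ell_j(v)-\ell_k(v)|<\varepsilon\qquad(j,k\in J_0).\tag{5}$$

Next we translate by $v$. Consider a factor $u(b+\langle a,x\rangle)$ of a term. The form $\langle a,\cdot\rangle$ cannot have label $-$. If its label is $0$, the integer $\langle a,v\rangle$ is zero because $\varepsilon<1$, and translation leaves the factor unchanged. If its label is $+$, then $\langle a,x\rangle\to\infty$ by (3), and translation multiplies the factor by a quantity tending to $\rho(u)^{\langle a,v\rangle}$. Multiplying over the factors, we obtain
$$\log\frac{T_j(x+v)}{T_j(x)}\longrightarrow\ell_j(v)\qquad(j\in J).\tag{6}$$

Choose $N$ so that, for $|x|\ge N$, the left side of (4) is less than $\eta/2$ and each left side of (6) is within $\varepsilon/2$ of its limit. For such $x$, by (5), the numbers $T_j(x+v)/T_j(x)$ with $j\in J_0$ are within a factor $e^{2\varepsilon}$ of one another. Hence
$$R_0(x+v)\le e^{2\varepsilon}R_0(x)\qquad\text{and}\qquad R_0(x)\le e^{2\varepsilon}R_0(x+v).$$
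Since $0\le R_0\le1$, this gives $|R_0(x+v)-R_0(x)|\le\eta$. The point $x+v$ also lies in $\Gamma$ and has norm at least $N$, so $|R(x+v)-R(x)|<2\eta$. But two values of $R$ on opposite sides of $\lambda$ differ by at least $2\eta$. This proves the claim. In the effective case, the limits (4) and (6) have computable moduli, so $N$ can be computed.

Let $E$ be the finite set of integer points of $\{\sum_it_ip_i:0\le t_i\le1\}$. Taking integer parts of coefficients shows that
$$\Gamma\cap\mathbb N^d=E+\mathbb Nv+\mathbb Np_2+\dots+\mathbb Np_d.$$
For $b\in E$ and each integer $0\le t\le N$, define
$$\psi_{b,t}(y_2,\dots,y_d)=b+tv+\sum_{i=2}^dy_ip_i,\qquad X_{b,t}=X\cap\psi_{b,t}(\mathbb N^{d-1}).$$
The function $R\circ\psi_{b,t}$ is a steady quotient in $d-1$ variables that stays at distance at least $\eta$ from $\lambda$. By induction, $\psi_{b,t}^{-1}(X)$ is semilinear, and hence so is its image $X_{b,t}$.

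Every point in the image of $\psi_{b,N}$ lies in $\Gamma$ and has norm at least $N$. Repeated use of the claim therefore gives
$$X\cap\Gamma=\bigcup_{b\in E}\Bigl(\,\bigcup_{t<N}X_{b,t}\ \cup\ (X_{b,N}+\mathbb Nv)\Bigr).$$
This set is semilinear, and in the effective case the formula computes it. ∎

## 5 Decision problems and word problems

**Corollary 11.**

1. *Suppose we are given words $w_1,\dots,w_d$ and 2PFA with algebraic probabilities, each with rational $\lambda,\eta$ promised to satisfy the hypothesis of Theorem 6. Then emptiness, inclusion and equivalence of their languages within $w_1^*\cdots w_d^*$ are decidable.*
2. *None of $\{a^nb^{n^2}\}$, $\{a^nb^{2^n}\}$ and $\{a^mb^nc^{mn}\}$ belongs to $\mathcal L_{\mathrm{2PFA}}$.*
3. *A language closed under permuting the letters of its words belongs to $\mathcal L_{\mathrm{2PFA}}$ iff its set of letter-count vectors is semilinear.*

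*Proof.* For (1), compute the iteration sets and compare them. The iteration sets in (2) are not semilinear. For (3), apply Theorem 6 with the letters as the words $w_i$ in one direction, and Proposition 5 in the other. ∎

The *word problem* of a group, for a finite generating set closed under inverses, is the set of words that evaluate to the identity. Blind counter automata recognize it exactly when the group is virtually abelian [9]. We obtain the same classification for 2PFA.

The counting argument below follows Rabin [20] and Dwork and Stockmeyer [8]. The route through growth and nilpotent groups was used for counter languages in [16], and the failure of semilinearity in nilpotent groups appears in [12].

**Theorem 12.** *The word problem of a finitely generated group $G$ is in $\mathcal L_{\mathrm{2PFA}}$ iff $G$ is virtually abelian.*

*Proof.* Suppose that $G$ has a subgroup $H\cong\mathbb Z^r$ of finite index, with right coset representatives $t_1=1,t_2,\dots,t_k$. For each generator $\sigma$, write $t_i\sigma=h_{i,\sigma}t_j$ with $h_{i,\sigma}\in H$. This defines a deterministic automaton on the cosets. A word evaluates to the identity iff its run from $t_1$ returns to $t_1$ and the vectors $h_{i,\sigma}$ along the run sum to zero. The word problem is thus in $\mathcal L_{\mathrm{DetPA}}$, and Proposition 5 applies.

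Conversely, suppose that the word problem is in $\mathcal L_{\mathrm{2PFA}}$. By Theorem 4, a restarting automaton with $m$ states recognizes it with a cutpoint isolated by some $\eta>0$. Choose $\kappa>0$ with $e^{2\kappa}-1<2\eta$, and let $\gamma$ be the least positive entry of $\alpha$ and the matrices $A_\sigma$. For a word $u$ of length at most $n$, each entry of $\alpha A_u$ is zero or lies in $[\gamma^{n+1},1]$. Classify these words by recording which entries are zero, and the integer part of $(\log\xi)/\kappa$ for each other entry $\xi$. There are $O(n^m)$ classes.

Let $u,u'$ be in the same class and let $z$ be any word. Then $f(uz)$ and $f(u'z)$ are within a factor $e^\kappa$ of each other, and the same holds for $f+g$. The acceptance probabilities of $uz$ and $u'z$ therefore differ by less than $2\eta$. Taking $z$ to represent the inverse of $u$ shows that $u$ and $u'$ represent the same element. Thus $G$ has polynomial growth. By Gromov's theorem [15], $G$ is virtually nilpotent, and so has a torsion-free nilpotent subgroup $H$ of finite index.

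Suppose that $H$ is not abelian. Choose $a$ in its second center but outside its center, and $b\in H$ not commuting with $a$. Then $c=a^{-1}b^{-1}ab$ is central in $H$ and has infinite order, and $a^{-n}b^{-n}a^nb^n=c^{n^2}$. Apply Theorem 6 to five words representing $a^{-1},b^{-1},a,b,c^{-1}$. The iteration set of the word problem is semilinear. Imposing $x_1=x_2=x_3=x_4$ and projecting onto $x_5$ shows that the set of squares is semilinear, a contradiction. Hence $H$ is abelian. ∎

## 6 Discussion

A probabilistic finite automaton gains no recognition power from two-way motion beyond what restarts provide. On bounded languages, and with bounded error, its power is exactly that of a deterministic Parikh automaton.

Both boundedness and isolation are needed for semilinearity. The language $\{0\,1\,0^2\,1\,0^4\cdots1\,0^{2^m}:m>0\}$ is recognized with bounded error [11, 7], although its set of letter-count vectors is not semilinear. A restarting automaton with odds $2^m/3^n$ on $a^mb^n$ exceeds the non-isolated cutpoint $1/2$ on a set of pairs $(m,n)$ that is not semilinear.

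Our algorithm never has to test an equality between logarithms of algebraic numbers, because frames are certified by strict inequalities. It is therefore unconditional, whereas the procedure of [6] for the big-O problem on bounded languages assumes Schanuel's conjecture. We have not bounded its complexity, and it does not check the promise of isolation. The question in [23] also concerns quantum automata, which we do not treat: our proofs depend on the weights being nonnegative.
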